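\documentclass[12pt,a4paper,english]{smfart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\renewcommand{\refname}{References}

\begin{center}
\Large
\textbf{On the Mahler measure associated to $X_1(4n)$}
\normalsize
\end{center}
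\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\emph{Abstract.}
Jacobi's formula for multiplication by $n$ provides a plane equation of the modular curve $X_1(4n)$. We compute its Mahler measure for every $n$, in terms of the derivative at $s=0$ of the $L$-function of the square of an explicit Eisenstein series of weight $1$. The same formula applies to the division polynomials of odd order of the Legendre family. The proof identifies Deninger's cycle in all levels at once and then applies the Rogers--Zudilin method. We also show that the Eisenstein part of the formula consists only of logarithms of cyclotomic numbers, and that the cuspidal part is non-zero for infinitely many $n$.

\vspace{.5cm}

For a non-zero Laurent polynomial $P$ in two variables, let
\begin{equation*}
m(P)=\int_0^1\int_0^1 \log\bigl|P(e^{2\pi i\theta_1},e^{2\pi i\theta_2})\bigr|\,d\theta_1\,d\theta_2
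\end{equation*}
denote its logarithmic Mahler measure.

Since the work of Deninger \cite{deninger} and Boyd \cite{boyd}, one expects $m(P)$ to be, in good cases, an $L$-value attached to the curve $P=0$. Brunault proved such identities for equations of $X_1(11)$ \cite{brunault11} and $X_1(13)$ \cite{brunault13}, and found others numerically in levels $16$, $18$ and $25$. Identities are also known for many elliptic curves, in particular those with complex multiplication \cite{rv,rz,samart-tao}, and for some hyperelliptic curves \cite{bertin-zudilin}.

A proof for a modular curve has two steps. One has to express Deninger's cycle through modular symbols, and then to integrate a regulator form along it. The second step can now be carried out for all modular units, by results of Zudilin \cite{zudilin} and Brunault \cite{siegel}. The first has been done one polynomial at a time. In \cite{brunault13} it rests on a numerical computation of periods, and in general the cycle need not even end at cusps. Brunault \cite[\S 6]{brunault13} asked when it does, and when the resulting identity involves cusp forms, Dirichlet $L$-values, or both. We carry out both steps, and answer these questions, for a classical sequence of equations of unbounded genus.

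Let $\cd=\cn/\dn$ be Jacobi's elliptic function with modulus $k$, and put $d=k^2$ and $y=\cd u$. Then $\cd(nu)$ is a rational function of $d$ and $y$. It describes multiplication by $n$ on the Edwards curve $x^2+y^2=1+dx^2y^2$ (compare \cite{hmm}). Let $P_n(d,y)$ be its numerator, normalised up to sign as a primitive polynomial of $\Z[d][y]$. Thus
\begin{equation*}
P_1=y,\qquad P_2=1-2y^2+dy^4,\qquad P_3=y\bigl(3-4(1+d)y^2+6dy^4-d^2y^8\bigr).
\end{equation*}
We will recall in Lemma \ref{modular} that
\begin{equation}\label{Phi}
\Phi_{4n}=\prod_{e\mid n,\ e\text{ odd}}P_{n/e}^{\mu(e)}
\end{equation}
is a defining equation of $X_1(4n)$. Define
\begin{align*}
g_n&=1+4\sum_{m\geq 1}\sgn\Bigl(\cos\frac{\pi m}{n}\Bigr)\frac{q^m}{1+q^{2m}}, & f_n&=g_n^2-g_1^2 & &(n\text{ odd}),\\
g_n&=4\sum_{\substack{m\geq 1\\ m\text{ odd}}}\sgn\Bigl(\cos\frac{\pi m}{2n}\Bigr)\frac{q^m}{1+q^{2m}}, & f_n&=g_n^2 & &(n\text{ even}).
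\end{align*}

\begin{thm}\label{main}
For every $n\geq 1$, the series $f_n\in q\Z[[q]]$ is a modular form of weight $2$ on $\Gamma_1(16n)$, and
\begin{equation*}
m(P_n)=\tfrac12\,L'(f_n,0).
\end{equation*}
In particular $m(\Phi_{4n})=\frac12\sum_{e\mid n,\ e\text{ odd}}\mu(e)L'(f_{n/e},0)$.
\end{thm}

\begin{cor}\label{legendre}
Let $n$ be odd, and let $\Psi_n(\lambda,x)$ be the $n$-th division polynomial of the Legendre curve $Y^2=x(x-1)(x-\lambda)$. Then $m(\Psi_n)=\frac12L'(f_n,0)$.
\end{cor}

The Eisenstein component of a form of weight $2$ usually contributes dilogarithms to $L'(\cdot,0)$, as in the examples of levels $18$ and $25$ in \cite{brunault13}. This never happens in our family. Let $f_n^0$ be the cuspidal component of $f_n$, which has rational Fourier coefficients.

\begin{thm}\label{type}
The number $m(P_n)-\frac12L'(f_n^0,0)$ is a rational linear combination of the numbers $\log|1-\zeta|$, where $\zeta^{16n}=1$ and $\zeta\neq 1$. Moreover $f_p^0\neq 0$ for every prime $p>3$ with $p\equiv\pm3\pmod 8$.
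\end{thm}

For instance $m(P_3)=\log\frac{16}{3}$. For the curve $X_1(20)$, of genus $3$, we obtain
\begin{equation}\label{P5}
m(P_5)=12\log2-\frac76\log5-\log\frac{1+\sqrt5}{2}-\frac83L'(E_{20},0),
\end{equation}
where $E_{20}$ is an elliptic curve of conductor $20$.

Our method needs the level to be divisible by $4$. It gives no new case of Boyd's conjectures on families of elliptic curves. Nor does it prove the three numerical identities of \cite{brunault13}, which concern other polynomials. We use the standard properties of Jacobi's functions \cite[Ch.~XXII]{ww} without further reference.

\section{Jacobi's polynomials}

In this section we determine the extreme coefficients of $P_n$, give its modular interpretation, and apply Jensen's formula.

The function $\cd u=\sn(u+K)$ is even and has order $2$ for the lattice $4K\Z+2iK'\Z$. Its zeros are $K+\Omega$ and its poles are $K+iK'+\Omega$, where $\Omega=2K\Z+2iK'\Z$. Hence $\cd(nu)=R_n(y)$ for a rational function $R_n$ of degree $n^2$. Let $\mathcal{O}=\Z[d,\frac{1}{d(1-d)}]$. The units of $\mathcal{O}$ are the elements $\pm d^a(1-d)^b$, and they all have Mahler measure $0$.

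\begin{lem}\label{coefficients}
The polynomial $P_n$ has degree $n^2$ in $y$, and its leading coefficient is a unit of $\mathcal{O}$. If $n$ is even, so is its constant coefficient. If $n$ is odd, its constant coefficient is $0$ and its coefficient of $y$ is $n$ times a unit of $\mathcal{O}$.
\end{lem}

\begin{proof}
We have $\sn(v+u)\sn(v-u)=(\sn^2v-\sn^2u)/(1-d\sn^2v\,\sn^2u)$ and $\sn^2u=(1-y^2)/(1-dy^2)$. Taking $v=nu+K$ gives
\begin{equation}\label{addition}
R_{n+1}R_{n-1}=\frac{(1-dy^2)R_n^2-(1-y^2)}{(1-dy^2)-d(1-y^2)R_n^2}.
\end{equation}
There is no cancellation on the left. Indeed, suppose that $(n\pm1)u\in K+\Omega$ and $(n\mp1)u\in K+iK'+\Omega$. Subtracting gives $u=\alpha K+\beta iK'$ with $\alpha\in\Z$ and $\beta\in\frac12+\Z$. But then $(n\pm1)\alpha$ cannot be odd while $(n\pm1)\beta$ is an integer. So the left side of (\ref{addition}) has degree $2n^2+2$.

Write $R_n=A_n/B_n$ with $A_n,B_n\in\Q(d)[y]$ coprime and $A_n(1)=B_n(1)=1$. Comparing degrees in (\ref{addition}), and then values at $y=1$, we get
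\begin{align*}
(1-d)A_{n+1}A_{n-1}&=(1-dy^2)A_n^2-(1-y^2)B_n^2,\\
(1-d)B_{n+1}B_{n-1}&=(1-dy^2)B_n^2-d(1-y^2)A_n^2,
\end{align*}
with $A_0=B_0=B_1=1$ and $A_1=y$. An element of $\mathcal{O}[y]$ taking the value $1$ at $y=1$ is primitive. By Gauss's lemma and induction, $A_n$ and $B_n$ are primitive elements of $\mathcal{O}[y]$. In particular $P_n/A_n$ is a unit of $\mathcal{O}$.

Let $a_n$ and $b_n$ be the coefficients of $y^{n^2}$ in $A_n$ and $B_n$. Taking $u=K+iK'$ shows that $b_n=0$ for odd $n$ and $b_n=\pm a_n$ for even $n$. Since $(1-d)a_{n+1}a_{n-1}=b_n^2-da_n^2$, every $a_n$ is a unit. Taking $u=K$ shows that $A_n(0)=0$ for odd $n$ and $A_n(0)=\pm B_n(0)$ for even $n$. Since $(1-d)B_{n+1}(0)B_{n-1}(0)=B_n(0)^2-dA_n(0)^2$, every $B_n(0)$ is a unit. Finally, for odd $n$ we have
\begin{equation}\label{odd}
R_n(\sn v)=\pm\sn(nv),
\end{equation}
so that $A_n'(0)=\pm nB_n(0)$.
\end{proof}

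The identity $R_n=A_n/B_n$ specialises to every $d\in\C\setminus\{0,1\}$. It remains in lowest terms, because $R_n$ still has degree $n^2$. So the roots of $P_n(d,\cdot)$ are the numbers $\cd u$ such that $\cd(nu)=0$, and they are simple.

\begin{lem}\label{modular}
The product $\Phi_{4n}$ belongs to $\Z[d,y]$. It is absolutely irreducible, and the curve $\Phi_{4n}=0$ is birational to $X_1(4n)$.
\end{lem}

\begin{proof}
Let $E$ be a complex elliptic curve with a point $T$ of order $4$, and let $U\in E[2]\setminus\{0,2T\}$. There is a unique function $y$ on $E$ with divisor $(T)+(-T)-(T+U)-(-T+U)$ and $y(0)=1$. It does not depend on $U$, it is even, and it changes sign under translation by $2T$. Its branch values are therefore $\pm1$ and $\pm y(U)$. Hence $(E,T,y)$ is isomorphic to $(\C/(4K\Z+2iK'\Z),K,\cd)$ with $d=y(U)^{-2}$. This identifies $Y_1(4)$ with $\C\setminus\{0,1\}$.

It follows that the zeros of $P_n$ with $d\neq0,1$ correspond bijectively to the pairs $(E,P)$ such that $T=nP$ has order $4$. This condition means that $P$ has order $4n/e$ for an odd divisor $e$ of $n$. So $P_n$ is the product of reduced equations of the irreducible curves $Y_1(4n/e)$. The lemma follows by Möbius inversion and Gauss's lemma.
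\end{proof}

Put $\delta_n=1$ if $n$ is odd and $\delta_n=0$ if $n$ is even.

\begin{pro}\label{jensen}
We have
\begin{equation*}
m(P_n)=\frac{\delta_n}{2}\log n+\frac{1}{2\pi}\int_0^\pi\ \sum_{\substack{y\neq0\\ P_n(e^{2i\varphi},y)=0}}\bigl|\log|y|\bigr|\;d\varphi.
\end{equation*}
\end{pro}

\begin{proof}
Consider a polynomial in $y$ whose highest and lowest non-zero coefficients are $a$ and $b$. By Jensen's formula, its Mahler measure is $\frac12\log|ab|+\frac12\sum\bigl|\log|y|\bigr|$, the sum being over the non-zero roots. Average this over $d=e^{2i\varphi}$ and use Lemma \ref{coefficients}.
\end{proof}

\section{Deninger's cycle}

Deninger's cycle is the part of the curve $P_n=0$ where $|d|=1$ and $0<|y|<1$. In this section we describe it for all $n$, by uniformising the curves with $|d|=1$ by rectangular lattices.

Let $t>0$ and $\tau=it$. Let $\kappa\in(0,1)$ be the modulus with nome $e^{-\pi t}$, and let $\omega=2K(\kappa)$. Write $\kappa=\cos(\varphi/2)$, so that the complementary modulus is $\kappa'=\sin(\varphi/2)$. The function $\varphi(t)$ increases from $0$ to $\pi$, and $\varphi(1/t)=\pi-\varphi(t)$. Define
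\begin{equation*}
\xi(z)=\frac{\sn(\omega z,\kappa)}{1+\cn(\omega z,\kappa)},\qquad z_0=\frac{1+\tau}{2},\qquad \Lambda=\{\alpha+\beta\tau:\alpha,\beta\in\Z,\ \alpha-\beta\in2\Z\}.
\end{equation*}
The function $\xi$ is odd and real on $\R$. It has simple zeros on $\Lambda$, simple poles on $1+\Lambda$, and no other zeros or poles. It satisfies
\begin{equation}\label{xi}
\xi(z+1)=-\frac1{\xi(z)},\qquad \xi(z+\tau)=\frac1{\xi(z)},\qquad \xi(z_0)=\kappa+i\kappa'=e^{i\varphi/2}.
\end{equation}
In particular it has order $2$ for the lattice $2\Z+2\tau\Z$.

\begin{lem}\label{roots}
The roots of $P_n(e^{2i\varphi},\cdot)$ are the numbers
\begin{equation*}
e^{-i\varphi/2}\,\xi\Bigl(\frac{\alpha+\beta\tau}{n}\Bigr),\qquad \alpha,\beta\in\Bigl(\frac{n-1}{2}+\Z\Bigr)\big/2n\Z,\quad \alpha-\beta\in2\Z,
\end{equation*}
and each root occurs twice in this list.
\end{lem}

\begin{proof}
We have $\xi'=\frac\omega2(1+\xi^2)\dn(\omega z,\kappa)$ and $\sn(\omega z,\kappa)=2\xi/(1+\xi^2)$. Hence
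\begin{equation*}
\xi'^2=\frac{\omega^2}{4}\bigl((1+\xi^2)^2-4\kappa^2\xi^2\bigr)=\frac{\omega^2}{4}(1-e^{-i\varphi}\xi^2)(1-e^{i\varphi}\xi^2).
\end{equation*}
Put $Y=e^{-i\varphi/2}\xi$, $d=e^{2i\varphi}$ and $c=\frac\omega2e^{-i\varphi/2}$. Then $Y'^2=c^2(1-Y^2)(1-dY^2)$ and $Y(z_0)=1$. Therefore $Y(z)=\cd u$ with $u=c(z-z_0)$ and $k^2=d$. It follows that $\cd(nu)=Y(nz-(n-1)z_0)$. This function has simple zeros, at the points where $nz\in(n-1)z_0+\Lambda$. Since $Y$ has order $2$, the lemma follows.
\end{proof}

\begin{definition}
For $(a,b)\in\R^2\setminus\Z^2$, let $\ell(a,b;t)=-\log|\xi(a+b\tau)|$. Let
\begin{equation*}
I_n=\Bigl\{\frac\alpha n:\alpha\in\frac{n-1}2+\Z,\ |\alpha|<\frac n2\Bigr\}
\end{equation*}
be the set of midpoints of the subdivision of $[-\frac12,\frac12]$ into $n$ equal intervals.
\end{definition}

The next lemma says that the sign of $\ell$ does not depend on $t$. This is what makes a closed formula possible.

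\begin{lem}\label{sign}
The function $\ell$ is even in $a$ and in $b$, and it changes sign when $a$ or $b$ is increased by $1$. It is positive for $|a|,|b|<\frac12$. Moreover $\ell(a,b;1/t)=\ell(b,a;t)$.
\end{lem}

\begin{proof}
The first assertion follows from (\ref{xi}) and from the fact that $\xi$ is odd and real. It implies that $|\xi|=1$ on the boundary of the rectangle $|a|,|b|\leq\frac12$. Since $\xi$ has no pole in this rectangle, the maximum principle gives $|\xi|<1$ in its interior.

The map $a+bi/t\mapsto b+ait$ is a similarity of the plane. So $\ell(a,b;1/t)-\ell(b,a;t)$ is a harmonic function of $a+bi/t$, and its logarithmic singularities cancel. It is antiperiodic in two directions, hence bounded, hence constant, hence zero.
\end{proof}

\begin{pro}\label{cycle}
For every $t>0$, we have
\begin{equation*}
\sum_{\substack{y\neq0\\ P_n(e^{2i\varphi(t)},y)=0}}\bigl|\log|y|\bigr|=\sum_{\substack{a,b\in I_n\\ (a,b)\neq(0,0)}}\ell(a,b;t).
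\end{equation*}
\end{pro}

\begin{proof}
Consider the pairs $(\alpha,\beta)$ of elements of $(\frac{n-1}2+\Z)/2n\Z$ such that $(\frac\alpha n,\frac\beta n)\notin\Z^2$. Let $S_0$, resp.\ $S_1$, be the sum of $|\ell(\frac\alpha n,\frac\beta n;t)|$ over those with $\alpha-\beta$ even, resp.\ odd. By Lemma \ref{roots}, the left side equals $S_0/2$. By Lemma \ref{sign}, the right side equals $(S_0+S_1)/4$. Now replace $\alpha$ by $\alpha+n$ if $n$ is odd, and by $-\alpha$ if $n$ is even. This preserves $|\ell|$ and changes the parity of $\alpha-\beta$. Hence $S_0=S_1$.
\end{proof}

\begin{remark}
As $t$ varies, each root in Lemma \ref{roots} describes a geodesic between two cusps of the modular curve. By Lemma \ref{sign} it stays on one side of the circle $|y|=1$. Thus Deninger's cycle is a sum of modular symbols for every $n$. For some elliptic modular surfaces of small level, Deninger's cycle was related to Shokurov cycles by Brunault and Neururer \cite{bn}.
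\end{remark}

\section{The Rogers--Zudilin method}

In this section we integrate $\ell$ against $d\varphi$. Let $\chi$ be the non-trivial Dirichlet character modulo $4$. We begin with two expansions which go back to Jacobi.

\begin{lem}\label{expansions}
For $a\in\R$ and $b\in\R\setminus\Z$, we have
\begin{align}
\label{ell}\ell(a,b;t)&=2\sum_{\substack{r\geq1\\ r\text{ odd}}}\ \sum_{j\in\Z}(-1)^j\frac{\cos(\pi ra)}{r}e^{-\pi r|b+j|t},\\
\label{phi}\varphi'(t)&=\frac{4\pi}{t^2}\sum_{m,l\geq1}\chi(m)\chi(l)\,m\,e^{-\pi ml/2t}.
\end{align}
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{product}
\xi(z)=\tan\frac{\pi z}2\ \prod_{j\geq1}\Bigl(\tan\frac{\pi(z+j\tau)}2\,\tan\frac{\pi(z-j\tau)}2\Bigr)^{(-1)^j}.
\end{equation}
The two sides have the same divisor, and their absolute values are inverted by $z\mapsto z+1$ and by $z\mapsto z+\tau$. Their quotient is therefore a constant of absolute value $1$. Both sides are positive for small $z>0$, which proves the claim. Formula (\ref{ell}) now follows from the identity
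\begin{equation*}
-\log\Bigl|\tan\frac{\pi(a+iv)}2\Bigr|=2\sum_{r\geq1\text{ odd}}\frac{\cos(\pi ra)}re^{-\pi r|v|}\qquad(v\neq0).
\end{equation*}

For $v>0$, the argument of $\tan(\frac\pi4\pm\frac{i\pi v}2)$ is $\pm(\frac\pi2-2\arctan e^{-\pi v})$. Taking arguments in (\ref{product}) at $z=z_0$, we find
\begin{equation*}
\frac{\varphi(t)}2=\frac\pi2-4\sum_{m\geq1}\chi(m)\arctan e^{-\pi mt/2}.
\end{equation*}
A priori this holds modulo $2\pi$, but both sides are continuous and tend to $\frac\pi2$ as $t\to\infty$. Hence $\varphi(t)=\pi-\varphi(1/t)=8\sum_m\chi(m)\arctan e^{-\pi m/2t}$. Expanding and differentiating gives (\ref{phi}).
\end{proof}

\begin{definition}
For $a\in\R$ and $t>0$, let
\begin{equation*}
H_a(t)=\sum_{j\in\Z}\frac{(-1)^j}{\cosh\pi(a+j)t}.
\end{equation*}
\end{definition}

The function $1/\cosh\pi x$ is its own Fourier transform, so Poisson summation gives
\begin{equation}\label{poisson}
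H_a(t)=\frac2t\sum_{r\geq1\text{ odd}}\frac{\cos(\pi ra)}{\cosh(\pi r/2t)}.
\end{equation}
In particular $H_a(t)=O(t^{-1}e^{-\pi/2t})$ as $t\to0$. As $t\to\infty$, the function $H_a$ decays exponentially if $a\notin\Z$, while $H_0(t)\to1$.

\begin{thm}\label{regulator}
For every $(a,b)\in\R^2\setminus\Z^2$, we have
\begin{equation*}
\frac1\pi\int_0^\infty\ell(a,b;t)\,\varphi'(t)\,dt=\int_0^\infty H_a(t)H_b(t)\,\frac{dt}t.
\end{equation*}
\end{thm}

\begin{proof}
The right side is symmetric in $a$ and $b$. So is the left side, by Lemma \ref{sign} and the substitution $t\mapsto1/t$. We may thus assume that $b\notin\Z$. By Lemma \ref{expansions}, the left side equals
\begin{equation*}
8\sum_{r,j,m,l}(-1)^j\chi(m)\chi(l)\cos(\pi ra)\,\frac mr\int_0^\infty\exp\Bigl(-\pi r|b+j|t-\frac{\pi ml}{2t}\Bigr)\frac{dt}{t^2},
\end{equation*}
where $r\geq1$ is odd, $j\in\Z$ and $m,l\geq1$. This is absolutely convergent. Indeed, after taking absolute values of the terms, the series (\ref{ell}) decays exponentially at $\infty$ and grows at most polynomially at $0$, while the reverse holds for (\ref{phi}).

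Following Rogers and Zudilin \cite{rz}, we replace $t$ by $mt/r$ in each term:
\begin{equation*}
\frac mr\int_0^\infty\exp\Bigl(-\pi r|b+j|t-\frac{\pi ml}{2t}\Bigr)\frac{dt}{t^2}=\int_0^\infty\exp\Bigl(-\pi m|b+j|t-\frac{\pi rl}{2t}\Bigr)\frac{dt}{t^2}.
\end{equation*}
The variables now separate as $(m,j)$ and $(r,l)$. Using $\sum_{m\geq1}\chi(m)e^{-mx}=1/(2\cosh x)$ and (\ref{poisson}), we get
\begin{equation*}
\sum_{m,j}(-1)^j\chi(m)e^{-\pi m|b+j|t}=\frac12H_b(t),\qquad \sum_{r,l}\chi(l)\cos(\pi ra)e^{-\pi rl/2t}=\frac t4H_a(t).
\end{equation*}
Multiplying these by $8/t^2$ and integrating gives the theorem.
\end{proof}

\begin{remark}
For rational $a$ and $b$, the left side is a regulator integral of two modular units, of the kind evaluated in \cite[Thm 1]{zudilin} and \cite[Thm 1]{siegel} by the same change of variables. What we need here is the particular shape of the answer: it is the scalar product of a function depending only on $a$ with the same function at $b$.
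\end{remark}

\section{Proof of the main theorem}

From now on $\tau$ is a variable in the upper half-plane, and we view modular forms as functions of $q=e^{2\pi i\tau}$. For an even periodic function $\eps:\Z\to\C$, put
\begin{equation*}
G_\eps(q)=\sum_{m\in\Z}\frac{\eps(m)}{\cos2\pi m\tau}=\eps(0)+4\sum_{m,l\geq1}\eps(m)\chi(l)q^{ml}.
\end{equation*}

\begin{lem}\label{weight one}
If $\eps$ has period $M$, then $G_\eps\in M_1(\Gamma_1(4M))$. The diamond operator $\langle a\rangle$ sends $G_\eps$ to $\chi(a)G_{\eps(a\,\cdot)}$.
\end{lem}

\begin{proof}
By linearity we may assume that $\eps(m)=\psi(m/e)$ if $e\mid m$, and $\eps(m)=0$ otherwise. Here $\psi$ is an even primitive character whose conductor divides $M/e$, with $\psi(0)=1$ if $\psi$ is trivial. Then $G_\eps$ is a multiple of the Eisenstein series of weight $1$ attached to $\psi$ and $\chi$, evaluated at $q^e$. This form has level dividing $4M$ and character $\psi\chi$ \cite[Thm 4.8.1]{ds}.
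\end{proof}

Let $\eps_n(m)=\sgn\cos(\pi m/2n)$ if $m-n$ is odd, and $\eps_n(m)=0$ otherwise. Then $G_{\eps_n}(q)$ equals $g_n(q)$ for even $n$, and $g_n(q^2)$ for odd $n$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{weight one}, we have $f_n\in M_2(\Gamma_1(16n))$. When $a$ runs through $I_n$ and $j$ through $\Z$, the number $m=2n(a+j)$ runs through the integers with $m-n$ odd, and $\eps_n(m)=(-1)^j$. Hence
\begin{equation}\label{sum}
\sum_{a\in I_n}H_a(t)=G_{\eps_n}(e^{-\pi t/2n}).
\end{equation}
By (\ref{poisson}), the function $f_n(e^{-t})$ therefore vanishes to infinite order as $t\to0$. It decays exponentially as $t\to\infty$. So its Mellin transform $\Gamma(s)L(f_n,s)$ is entire, and
\begin{equation}\label{mellin}
L'(f_n,0)=\int_0^\infty f_n(e^{-ct})\frac{dt}t\qquad\text{for every }c>0.
\end{equation}

Propositions \ref{jensen} and \ref{cycle} and Theorem \ref{regulator} give
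\begin{equation*}
m(P_n)=\frac{\delta_n}2\log n+\frac12\int_0^\infty\Bigl(\Bigl(\sum_{a\in I_n}H_a(t)\Bigr)^2-\delta_nH_0(t)^2\Bigr)\frac{dt}t.
\end{equation*}
If $n$ is even, the theorem follows from (\ref{sum}) and (\ref{mellin}). Suppose that $n$ is odd. Since $H_0(t)=g_1(e^{-\pi t})$, the expression in the outer brackets equals
\begin{equation*}
f_n(e^{-\pi t/n})+H_0(t/n)^2-H_0(t)^2.
\end{equation*}
The function $H_0^2$ tends to $0$ at $0$ and to $1$ at $\infty$. By Frullani's formula, the last two terms have integral $-\log n$ against $dt/t$. This cancels the term $\frac12\log n$, and we conclude by (\ref{mellin}). The formula for $m(\Phi_{4n})$ follows from (\ref{Phi}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{legendre}]
The function $x=1/\sn^2v$ has period lattice $\Omega$ and satisfies $x'^2=4x(x-1)(x-d)$. It is thus the abscissa on the Legendre curve with $\lambda=d$. By (\ref{odd}), the polynomials $P_n(d,y)$ and $y^{n^2}\Psi_n(d,y^{-2})$ have the same roots in $y$, all simple. The coefficient of $y$ in the second one is $n$. By Lemma \ref{coefficients}, they differ by a unit of $\mathcal{O}$, so they have the same Mahler measure.
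\end{proof}

\section{The Eisenstein part}

In this section we prove Theorem \ref{type}. For a modular form $F$ of weight $w$ and $x\in\Q$, let
\begin{equation*}
C_F(x)=\lim_{v\to0^+}v^wF(e^{2\pi i(x+iv)}).
\end{equation*}
This limit is a non-zero multiple of the constant term of $F$ at the cusp $x$. So $F$ is cuspidal if and only if $C_F=0$.

\begin{lem}\label{cusps}
We have $C_{f_n}(-x)=C_{f_n}(x)$ for every $x\in\Q$.
\end{lem}

\begin{proof}
Since $f_n$ has real coefficients, it is enough to show that $C_{f_n}$ is real. For this we show that, for every $n$ and for $G=G_{\eps_n}$, each value $C_G(x)$ is real or purely imaginary. Let $D$ be a common period of $\eps_n(m)$ and $e^{2\pi imx}$, and split the series defining $G$ into two parts.

The terms with $\cos2\pi mx\neq0$ form Riemann sums, one for each class of $m$ modulo $D$. If $\cos\theta\neq0$, shifting the contour gives $\int_\R du/\cos(\theta+iu)=\pi\sgn\cos\theta$. So these terms contribute the real number
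\begin{equation}\label{real part}
\frac1{2D}\sum_{m\bmod D}\eps_n(m)\sgn\cos2\pi mx
\end{equation}
to $C_G(x)$, with the convention $\sgn0=0$. The terms with $\cos2\pi mx=0$ are purely imaginary. If they all vanish, we are done.

Otherwise there is an integer $m_0$ such that $m_0-n$ and $4m_0x$ are odd integers. The $2$-adic valuations of $m_0$ and $n$ differ. Hence those of $x$ and $\frac1{4n}$ differ, and both are at most $-2$. We can therefore find an even integer $h$ such that one of $hx$ and $\frac h{4n}$ lies in $\Z$ and the other in $\frac12+\Z$. The translation $m\mapsto m+h$ changes the sign of the summand in (\ref{real part}). So (\ref{real part}) vanishes, and $C_G(x)$ is purely imaginary.
\end{proof}

For primitive Dirichlet characters $\psi$ and $\psi'$ of the same parity, let
\begin{equation*}
E_{\psi,\psi'}(q)=c_0+\sum_{m,l\geq1}\psi(m)\psi'(l)\,l\,q^{ml},
\end{equation*}
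where $c_0=\frac12L(\psi',-1)$ if $\psi=1$, and $c_0=0$ otherwise. Its $L$-function is $L(\psi,s)L(\psi',s-1)$. By \cite[Thm 4.6.2]{ds}, there is a unique expression
\begin{equation}\label{decomposition}
f_n-f_n^0=\sum_{\psi,\psi',e}c(\psi,\psi',e)\,E_{\psi,\psi'}(q^e),
\end{equation}
in which the product of $e$ and the two conductors divides $16n$. The series $E_{1,1}$ is not modular, but the sum of the terms with $\psi=\psi'=1$ is.

\begin{proof}[Proof of Theorem \ref{type}]
Let $F=E_{\psi,\psi'}(q^e)$. Summing over $l$ first and using dominated convergence in $m$, we get
\begin{equation*}
C_F(x)=\sum_{m\geq1}\frac{\psi(m)}{(2\pi em)^2}\ \operatorname*{mean}_{l\in\Z}\ \psi'(l)\exp(2\pi i\,emlx).
\end{equation*}
Hence $C_F(-x)=\psi'(-1)C_F(x)$. By Lemma \ref{cusps}, the part of (\ref{decomposition}) with odd characters is cuspidal, so it is zero. Only even characters occur.

If $\psi\neq1$ is even with conductor $c$, then $L(\psi,0)=0$ and
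\begin{equation*}
L'(F,0)=-\frac12L(\psi',-1)\sum_{a=1}^{c-1}\psi(a)\log|1-\exp(2\pi ia/c)|.
\end{equation*}
Now consider the terms with $\psi=1$. By Lemma \ref{weight one}, every $\langle a\rangle f_n$ has constant term $0$ at $\infty$. So the same holds for the component of $f_n$ with character $\psi'$. Since $L(\psi',-1)\neq0$, this gives $\sum_ec(1,\psi',e)=0$. These terms therefore contribute
\begin{equation*}
\frac12\sum_{\psi',e}c(1,\psi',e)L(\psi',-1)\log e
\end{equation*}
to $L'(f_n,0)$. Each $\log e$ is a sum of numbers $\log|1-\zeta|$ with $\zeta^e=1$.

The left side of (\ref{decomposition}) has rational Fourier coefficients. By uniqueness, $c(\psi^\sigma,\psi'^\sigma,e)=\sigma(c(\psi,\psi',e))$ for all $\sigma\in\Aut(\C)$. After summing over the characters, the coefficient of each logarithm above is thus fixed by $\Aut(\C)$, hence rational. This proves the first assertion.

Let $p>3$ be prime, and suppose that $f_p^0=0$. The substitution $q\mapsto-q$ preserves Eisenstein series, and $g_1(-q)^2$ is the Eisenstein series counting sums of four squares. So $g_p(-q)^2$ is an Eisenstein series. We have $g_p(-q)=G_\eta(q)$, where $\eta$ has period $p$ and $\eta(m)=(-1)^m$ for $|m|<p/2$. By Lemma \ref{weight one},
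\begin{equation*}
\sum_{a=1}^{p-1}G_{\eta(a\,\cdot)}^2=\sum_{m\geq0}b_mq^m
\end{equation*}
is then an Eisenstein series on $\Gamma_0(4p)$. It is a combination of the $E_{1,1}(q^e)$ with $e\mid4p$, so that $b_3=4b_1$. On the other hand
\begin{equation*}
G_{\eta(a\,\cdot)}=1+4\eta(a)q+4\eta(2a)q^2+4\bigl(\eta(3a)-\eta(a)\bigr)q^3+\cdots,
\end{equation*}
which gives
\begin{equation*}
b_3-4b_1=32\sum_{a=1}^{p-1}\eta(a)\bigl(\eta(2a)-1\bigr)=-128\sum_{p/4<a<p/2}(-1)^a.
\end{equation*}
If $p\equiv\pm3\pmod8$, the last sum has an odd number of terms and cannot vanish. Hence $f_p^0\neq0$ for these primes.
\end{proof}

\section{Examples in low level}

Put $\theta(q)=\sum_{m\in\Z}q^{m^2}$ and $S_e=E_{1,1}(q^e)$. If $\sum c_e/e=0$, then $F=\sum c_eS_e$ is modular. If also $\sum c_e=0$, then $L'(F,0)=-\frac1{24}\sum c_e\log e$.

\subsection{$N=12$}

We have $g_3(-q)=2\theta(q^3)^2-\theta(q)^2$, so $f_3\in M_2(\Gamma_0(12))$. Comparing coefficients up to the Sturm bound, which is $4$, gives
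\begin{equation*}
f_3=16(q-q^2-q^3-5q^4+\cdots)=16(S_1-4S_2-5S_3+24S_6-16S_{12}).
\end{equation*}
Hence $L'(f_3,0)=8\log2-2\log3$. By Theorem \ref{main} and Corollary \ref{legendre},
\begin{equation*}
m(P_3)=m\bigl(3x^4-4(1+\lambda)x^3+6\lambda x^2-\lambda^2\bigr)=\log\frac{16}3.
\end{equation*}

\subsection{$N=20$}

Let $\psi$ be the quadratic character modulo $5$. We have $g_5(-q)=\theta(q^5)^2-G_\psi(q)$. So $f_5(-q)$ is the sum of
\begin{equation*}
\theta(q^5)^4-\theta(q)^4+G_\psi^2\in M_2(\Gamma_0(20))\qquad\text{and}\qquad-2\theta(q^5)^2G_\psi\in M_2(\Gamma_0(20),\psi).
\end{equation*}
Both spaces are stable under $q\mapsto-q$, and their Sturm bound is $6$. Let $h=q-2q^3-q^5+2q^7+\cdots$ be the newform attached to $E_{20}$, and put $U_e=E_{1,\psi}(q^e)$ and $V_e=E_{\psi,1}(q^e)$. Comparing coefficients in each of the two components, we find
\begin{align*}
f_5&=16(q+3q^3-5q^4-3q^5-5q^6+3q^7+\cdots)\\
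&=-\frac{16}3h+\frac83\bigl(5S_1-18S_2-8S_4-53S_5+258S_{10}-184S_{20}\bigr)\\
&\qquad+8(U_1+3U_2-4U_4)-8(V_2-4V_4).
\end{align*}
We have $L(\psi,-1)=-\frac25$ and $L'(\psi,0)=\log\frac{1+\sqrt5}2$. The last three groups of terms therefore contribute
\begin{equation*}
16\log2-\frac73\log5,\qquad8\log2,\qquad-2\log\frac{1+\sqrt5}2
\end{equation*}
to $L'(f_5,0)$. Together with Theorem \ref{main}, this proves (\ref{P5}).

\begin{question}
Is there an equally explicit sequence of equations of the curves $X_1(p)$, for $p$ prime, whose Mahler measures obey a single closed formula and which includes the examples of levels $11$ and $13$?
\end{question}

\end{document}
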